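\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Gam}{\Gamma}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cinf}{c_{1,\infty}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title[Sharp bounds for fast robbers]{Sharp bounds for fast robbers on abelian Cayley graphs and digraphs}
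\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, the largest number of cops needed to
catch a robber of unbounded speed on a strongly connected abelian Cayley
digraph of order $n$. It is $\Theta\bigl(\frac{n\log\log n}{\log n}\bigr)$, and
this order is attained by undirected circulants. This improves both the upper
and the lower bound of Biswas by a factor of $\log\log n$. We also find the
extremal order for each abelian group and, in the undirected case, for each
bound on the degree. For a connected abelian Cayley graph of degree $d$ and
vertex-isoperimetric number $\iota_v$, we show that the number of cops lies
between constant multiples of $n\min\{\iota_v,1/d\}$ and $n\iota_v$. This answers a
question of Biswas and gives the order $2^k/k$ for the $k$-dimensional
hypercube. The proofs use covering codes and the maximal ergodic inequality.
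\end{abstract}

\maketitle

\section{Introduction}

In Cops and Robbers, several cops try to land on the vertex of a robber, the two
sides taking turns to move along the edges of a finite graph. The game goes back
to Quilliot \cite{Quilliot} and to Nowakowski and Winkler \cite{NW}, and the least
number of cops that can force a capture was first studied by Aigner and Fromme
\cite{AF}. Meyniel conjectured that $O(\sqrt n)$ cops suffice on every connected
graph of order $n$. This is known for abelian Cayley graphs and digraphs
\cite{Bradshaw,BHT}. For general graphs, a recent preprint of Erde \cite{Erde}
gives the bound $O(n^{3/4}\log n)$ and reports that Geneson obtained essentially
the same bound independently.

Our subject is the \emph{fast-robber} game of
Fomin--Golovach--Kratochv\'il--Nisse--Suchan \cite{FGKNS}. The cops still move
one step at a time, but the robber may run along any cop-free path. Let
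$\cinf(\Gam)$ be the number of cops needed on $\Gam$. Frieze, Krivelevich, and Loh
\cite{FKL} showed that it can be linear in $n$. Mehrabian \cite{Mehrabian} related
it to the vertex-isoperimetric number $\iota_v$ by proving
\begin{equation}\label{eq:mehrabian}
  \cinf(\Gam)\ge\frac{n\,\iota_v(\Gam)}{4d}
\end{equation}
for connected graphs of maximum degree $d$. For the hypercube $Q_k$ he obtained
the bounds $\Omega(2^k/k^{3/2})$ and $O(2^k/k)$. Kinnersley and Townsend \cite{KT}
raised the lower bound to $2^{k-3}/(k\log k)$ by means of a potential function.

The closest earlier work is that of Biswas \cite{Biswas} on abelian Cayley
digraphs. Using a sweep through a cyclic quotient when the degree is small and a
random dominating set when it is large, he proved
\[
  \cinf(\Gam)=O\!\left(\frac{n(\log\log n)^2}{\log n}\right).
\]
He also noted that, by \eqref{eq:mehrabian}, Alon--Roichman expanders need
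$\Omega(n/\log n)$ cops \cite[Theorem 1.4 and Remark 5.4]{Biswas}. For out-degree
at most $D$ he obtained $O_D(n^{1-1/D})$, and for undirected graphs
$O_D(n^{1-1/\floor{D/2}})$; he showed the second exponent to be optimal for fixed
$D$ \cite[Theorem 1.3]{Biswas}. Finally, he asked whether every connected
$d$-regular abelian Cayley graph has $\cinf(\Gam)=\Theta_d(n\iota_v(\Gam))$
\cite[Question 5.5]{Biswas}.

This article has four aims:
\begin{enumerate}
  \item to close the gap between the two degree-independent bounds, neither of
  which has the correct order;
  \item to answer the isoperimetric question, for digraphs as well as graphs;
  \item to find the extremal order under a degree constraint; and
  \item to find the order of $\cinf$ on hypercubes and tori, uniformly in the
  dimension.
\end{enumerate}

For the cops, we show that if no character supports an efficient sweep, then the
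group has an approximate binary expansion along a subset of the generators. A
covering code in these digits gives a dominating set without the usual
logarithmic loss. For the robber, we smooth the cop positions by a semigroup that
is insensitive to a single cop move, and we locate safe vertices by a maximal
inequality.

\subsection{Main results}
The \emph{rank} of a finite abelian group is the least size of a generating set.
For $n\ge3$ put
\[
  \Lambda=\Lambda(n):=\frac{\log n}{\log\log n}.
\]
Implicit constants without a subscript are absolute.

\begin{theorem}[Sharp degree-independent bound]\label{thm:main}
Let $G$ be an abelian group of order $n\ge3$ and rank $r$. Every strongly
connected Cayley digraph $\Gam$ on $G$ satisfies
\[
  \cinf(\Gam)=O\!\left(\frac{n}{r+\Lambda}\right),
\]
and some connected undirected Cayley graph on $G$ needs
$\Omega\bigl(n/(r+\Lambda)\bigr)$ cops. In particular, the maximum of $\cinf$ over
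strongly connected abelian Cayley digraphs of order $n$ is
\[
  \Theta\!\left(\frac{n\log\log n}{\log n}\right).
\]
\end{theorem}

The lower bound rests on the next theorem, in which the product of $\iota_v$ and
$1/d$ in \eqref{eq:mehrabian} is replaced by their minimum. For a digraph,
$\iota_v$ refers to the underlying undirected graph.

\begin{theorem}[Isoperimetric bounds]\label{thm:iso}
Let $\Gam=\Cay(G,S)$ be a strongly connected abelian Cayley digraph of order $n$
and out-degree $d$. If $S=-S$, then
\[
  \frac n{340}\min\left\{\iota_v(\Gam),\frac1d\right\}
  \le\cinf(\Gam)\le 541\,n\,\iota_v(\Gam).
\]
For arbitrary $S$, the upper bound still holds and
$\cinf(\Gam)\ge n\iota_v(\Gam)/(60d^2)$. Hence
$\cinf(\Gam)=\Theta_d(n\iota_v(\Gam))$ in all cases.
\end{theorem}

\begin{theorem}[Prescribed degree]\label{thm:degree}
Let $n\ge3$ and $D\ge2$. The maximum of $\cinf$ over connected undirected abelian
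Cayley graphs of order $n$ and degree at most $D$ is
\[
  \Theta\!\left(\min\left\{n^{1-\frac1{\floor{D/2}}},\
  \frac{n\log\log n}{\log n}\right\}\right),
\]
uniformly in $n$ and $D$. For each $D\ge1$, the maximum over strongly connected
abelian Cayley digraphs of order $n$ and out-degree at most $D$ is
$\Theta_D(n^{1-1/D})$.
\end{theorem}

\begin{theorem}[Tori and hypercubes]\label{thm:tori}
Uniformly in $m\ge2$ and $k\ge1$, with $C_2:=K_2$,
\[
  \cinf\bigl(C_m^{\square k}\bigr)=\Theta\!\left(\frac{m^k}{k+m\sqrt k}\right).
\]
In particular, $\cinf(Q_k)=\Theta(2^k/k)$.
\end{theorem}

All the upper bounds apply also to a robber of finite speed. In
Theorem~\ref{thm:degree}, the two polynomial upper bounds come from the argument
of \cite{Biswas}. What is new there is the other term of the minimum, the lower
bound uniform in $D$, and the optimality of the directed exponent.
Theorem~\ref{thm:tori} should be compared with Mehrabian's estimates
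$m^{k-1}/(2k^2)\le\cinf(C_m^{\square k})\le2m^{k-1}$ for even $m$
\cite[Theorem 5.1]{Mehrabian}.

Section~\ref{sec:prelim} fixes notation and proves the standard facts that we
need. Section~\ref{sec:upper} contains the alternative between sweeping and
domination, and Section~\ref{sec:iso} proves Theorem~\ref{thm:iso}. In
Section~\ref{sec:consequences} we construct extremal generating sets, deduce the
other three theorems, and state two questions. The only substantial result used
without proof is a theorem of Dvo\v r\'ak and Norin, stated in
Section~\ref{sec:separators}; Theorems~\ref{thm:main} and~\ref{thm:degree} do not
depend on it.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Throughout, $G$ is an additive abelian group of order
$n\ge2$, the set $S\subseteq G\setminus\{0\}$ generates $G$, and $d:=|S|$. The
digraph $\Gam=\Cay(G,S)$ has the arcs $x\to x+g$ with $x\in G$ and $g\in S$. It is
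strongly connected, and we treat it as an undirected graph when $S=-S$.

The cops are placed first, possibly several on one vertex, and the robber is
placed next. In each round, every cop stays put or follows one arc. The robber
then follows a directed path, possibly of length zero, that contains no occupied
vertex. The cops win if one of them is ever on the robber's vertex. A set is
\emph{out-dominating} if it contains an in-neighbour of each vertex outside it.
Cops placed on such a set win in one move.

A \emph{character} is a homomorphism $\chi:G\to\RR/\ZZ$. There are $n$ characters,
and every proper subgroup lies in the kernel of a nonzero one. We write $\norm{x}$
for the distance from $x\in\RR/\ZZ$ to $0$.

\subsection{Vertex boundaries}
For $A\subseteq G$ let $\partial_vA:=\bigl((A+S)\cup(A-S)\bigr)\setminus A$, and put
\[
  \iota=\iota_v(\Gam):=\min_{0<|A|\le n/2}\frac{|\partial_vA|}{|A|}.
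\]
Connectivity and the choice $|A|=\floor{n/2}$ give $2/n\le\iota\le2$. Moreover,
\begin{equation}\label{eq:balanced}
  |\partial_vA|\ge\frac{\iota n}{15}\qquad\text{whenever}\quad
  \frac n5\le|A|\le\frac{4n}5.
\end{equation}
This is clear if $|A|\le n/2$. Otherwise $A':=G\setminus(A\cup\partial_vA)$ has
fewer than $n/2$ elements and $\partial_vA'\subseteq\partial_vA$. Thus
$|\partial_vA|\ge\iota(n/5-|\partial_vA|)$, and \eqref{eq:balanced} follows from
$\iota\le2$.

We shall also use a translation argument familiar from Babai and Szegedy
\cite{BS}. Fix a set $A_0$ attaining the minimum $\iota$, and define
\begin{equation}\label{eq:ell}
  \ell(x):=\frac{|(A_0+x)\setminus A_0|}{|A_0|}
  =\frac{|(A_0+x)\mathbin{\triangle}A_0|}{2|A_0|}.
\end{equation}
The function $\ell$ is even and subadditive, and $\ell(g)\le\iota$ for $g\in S$.
Its mean is $1-|A_0|/n$, so $\ell(x_*)\ge\frac12$ for some $x_*\in G$. Consequently
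\begin{equation}\label{eq:diam}
  \iota\ge\frac1{2\operatorname{diam}(\Gam)}.
\end{equation}

\subsection{Convolution semigroups}
For $\phi:G\to\RR$ write $\tau_z\phi(x):=\phi(x+z)$. Given $\nu:G\to[0,\infty)$, set
\[
  L\phi:=\sum_z\nu(z)(\tau_z\phi-\phi),\qquad
  \En\phi:=\sum_z\nu(z)(\tau_z\phi-\phi)^2,\qquad P_t:=e^{tL}\quad(t\ge0).
\]
Each $P_t$ is a convex combination of translations. It therefore commutes with
translations and preserves constants, pointwise inequalities, and sums over $G$.
The first proposition below is the Bakry--\'Emery interpolation; see \cite{KKRT}
for its use on abelian groups. The second is Hopf's maximal inequality, with
Garsia's proof \cite{Garsia}.

\begin{proposition}\label{prop:poincare}
For $\phi:G\to\RR$ and $t\ge0$, we have pointwise
\[
  t\,\En(P_t\phi)\le P_t(\phi^2)-(P_t\phi)^2\le t\,P_t\En\phi.
\]
\end{proposition}

\begin{proof}
Since $\En\psi=L(\psi^2)-2\psi L\psi$, differentiating
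$P_u\bigl((P_{t-u}\phi)^2\bigr)$ in $u$ shows that the middle expression equals
$\int_0^tP_u\En(P_{t-u}\phi)\,du$. Jensen's inequality gives
$\En(P_w\psi)\le P_w\En\psi$ for all $\psi$ and $w\ge0$. Hence the integrand lies
between $\En(P_t\phi)$ and $P_t\En\phi$.
\end{proof}

\begin{proposition}\label{prop:hopf}
Let $F:G\to[0,\infty)$ and $\theta>0$. At most $\theta^{-1}\sum_xF(x)$ vertices $v$
satisfy $\int_0^TP_tF(v)\,dt>\theta T$ for some $T>0$.
\end{proposition}

\begin{proof}
Put $\phi:=F-\theta$. For $\varepsilon>0$ and $N\ge1$ let
\[
  M:=\max_{0\le m\le N}\sum_{j=0}^{m-1}P_{j\varepsilon}\phi\ge0,
  \qquad B:=\{x:M(x)>0\}.
\]
On $B$ we have $M\le\phi+P_\varepsilon M$. Therefore
$\sum_B\phi\ge\sum_GM-\sum_GP_\varepsilon M=0$, and so $\theta|B|\le\sum_GF$. If
$\varepsilon$ is small enough and $N$ is then large enough, approximation by
Riemann sums shows that $B$ contains all of the finitely many vertices in the
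statement.
\end{proof}

\section{Sweeping and domination bounds}\label{sec:upper}

\subsection{Character selection}
We begin with the cyclic sweep of \cite[Proposition 4.6]{Biswas}, in the form
that we use.

\begin{proposition}[Biswas]\label{prop:sweep}
If a nonzero character $\chi$ satisfies $\norm{\chi(g)}\le\delta$ for all $g\in S$,
then $\cinf(\Gam)\le2\delta n$.
\end{proposition}

\begin{proof}
Write $\chi=\pi/m$ with $\pi:G\to\ZZ_m$ surjective, and let
$Q:=m\max_{g\in S}\norm{\chi(g)}$, a positive integer. After replacing $\chi$ by
$-\chi$ if necessary, some $g_*\in S$ has $\pi(g_*)=Q$. Place two teams on
$\pi^{-1}(\{0,\dots,Q-1\})$, each with one cop per vertex. This takes
$2Qn/m\le2\delta n$ cops. One team never moves, and the other moves by $g_*$ in
every round.

Suppose that the robber's residue lies in $[jQ,m-1]$ before round $j$, as it does
for $j=1$. After the cops move, the robber is caught or has its residue in
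$[(j+1)Q,m-1]$. This interval has $Q$ fully occupied residues on each side, and an
arc changes the residue by at most $Q$, so the robber cannot leave it. The
interval is eventually empty.
\end{proof}

In \cite{Biswas}, such a character is found by a pigeonhole argument of Friedman,
Murty, and Tillich \cite{FMT}, applied to all the generators at once. We apply it
to a growing list of generators, which gives information whatever the size of $S$.
A \emph{triangular system of length $k$} consists of generators
$g_1,\dots,g_k\in S$ and characters $\chi_1,\dots,\chi_k$ with
\[
  \norm{\chi_j(g_j)}\ge\frac14\quad(1\le j\le k),\qquad
  \norm{\chi_j(g_i)}\le\frac1{k^2}\quad(1\le i<j\le k).
\]

\begin{proposition}\label{prop:triangular}
Let $k$ be a positive integer such that $k^{3k}\le n$ or $k$ is at most the rank of
$G$. Then some nonzero character satisfies $\norm{\chi(g)}\le1/k$ for all $g\in S$,
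or there is a triangular system of length $k$.
\end{proposition}

\begin{proof}
Assume that the first alternative fails; in particular $k\ge3$. Let $j\le k$, and
suppose that $g_i$ and $\chi_i$ have been chosen for $i<j$. We claim that some
nonzero character $\chi$ has $\norm{\chi(g_i)}\le k^{-3}$ for all $i<j$.

If $k$ is at most the rank, then $g_1,\dots,g_{j-1}$ generate a proper subgroup,
and we take $\chi$ to vanish on it. If $k^{3k}\le n$, cut $\RR/\ZZ$ into $k^3$ equal
arcs and classify the characters by the arcs containing their values at
$g_1,\dots,g_{j-1}$. There are at most $k^{3(j-1)}<n$ classes, and we take the
difference of two distinct characters in one class. This proves the claim.

By assumption, some $g_j\in S$ has $\theta:=\norm{\chi(g_j)}>1/k$. Since
$\theta\le\frac12$, the integer $q:=\floor{1/(2\theta)}$ satisfies $1\le q\le k$ and
$\frac14\le q\theta\le\frac12$. Thus $\chi_j:=q\chi$ has the required properties.
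\end{proof}

\subsection{A biased covering code}
Let $\mu_k$ be the product measure on $\{0,1\}^k$ under which each coordinate is
$1$ with probability $\frac14$. A set $K\subseteq\{0,1\}^k$ \emph{covers} a word $b$
if $b\in K$, or if $b-e_i\in K$ for some $i$ with $b_i=1$. We call $K$ a \emph{code}
if it covers every word. For the uniform measure, codes of density $O(1/k)$ were
constructed by Cooper, Ellis, and Kahng \cite{CEK}. The following proof is their
doubling construction, adapted to $\mu_k$.

\begin{proposition}\label{prop:code}
For every $k\ge1$ there is a code $K\subseteq\{0,1\}^k$ with $\mu_k(K)\le48/k$.
\end{proposition}

\begin{proof}
Let $K_k$ be a code of least measure $\delta_k$. For $k\ge6$, form
$X\subseteq\{0,1\}^k$ by keeping each word independently with probability $p:=6/k$,
and let $Y$ be the set of words that $X$ does not cover. Then $\E\mu_k(X)=p$ and
\[
  \E\mu_k(Y)=\sum_b\mu_k(b)(1-p)^{1+b_1+\dots+b_k}
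  \le\left(1-\frac p4\right)^k\le e^{-3/2}<\frac14.
\]
The set $(X\times\{0,1\}^k)\cup(Y\times K_k)$ is a code of length $2k$, so
$\delta_{2k}\le6/k+\delta_k/4$. The bound $\delta_k\le24/k$ is trivial for $k\le16$,
and it follows by induction for every power of two. Finally,
$\delta_{k+1}\le\delta_k$ because $K_k\times\{0,1\}$ is a code.
\end{proof}

\subsection{Approximate binary expansions}
A triangular system allows us to pull a code back to $G$.

\begin{proposition}\label{prop:digits}
If there is a triangular system of length $k$, then $\Gam$ has an out-dominating
set of size at most $52n/k$.
\end{proposition}

\begin{proof}
Let $I:=[0,\frac14)\subseteq\RR/\ZZ$, and choose $\alpha_1,\dots,\alpha_k\in\RR/\ZZ$
independently and uniformly. Given $x\in G$, put $x_k:=x$ and define, for
$j=k,k-1,\dots,1$ in turn,
\[
  u_j(x):=\chi_j(x_j)+\alpha_j,\qquad b_j(x):=\one_I\bigl(u_j(x)\bigr),\qquad
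  x_{j-1}:=x_j-b_j(x)g_j.
\]
For fixed $x$, the element $x_j$ depends only on $\alpha_{j+1},\dots,\alpha_k$. Hence
the $u_j(x)$ are independent and uniform, and $b(x):=(b_1(x),\dots,b_k(x))$ has law
$\mu_k$. Call $x$ \emph{exceptional} if some $u_j(x)$ is within distance $k^{-2}$ of
an endpoint of $I$. This has probability at most $4/k$.

Suppose that $x$ is not exceptional and that $b_i(x)=1$. We claim that $y:=x-g_i$
satisfies
\begin{equation}\label{eq:digit}
  b(y)=b(x)-e_i.
\end{equation}
If $j>i$ and $y_j=x_j-g_i$, then $u_j(y)=u_j(x)-\chi_j(g_i)$ is within $k^{-2}$ of
$u_j(x)$. Thus $b_j(y)=b_j(x)$ and $y_{j-1}=x_{j-1}-g_i$. By downward induction, the
digits above $i$ agree and $y_i=x_i-g_i$. Next, $u_i(x)\in I$, while $u_i(y)$ is at
distance at least $\frac14$ from $u_i(x)$. So $b_i(y)=0$ and
$y_{i-1}=x_i-g_i=x_{i-1}$. From this point on the two recursions coincide, which
proves \eqref{eq:digit}.

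Take the code $K$ of Proposition~\ref{prop:code}, and let $X$ consist of the
exceptional vertices and the vertices with $b(x)\in K$. If $x\notin X$, then
$b_i(x)=1$ and $b(x)-e_i\in K$ for some $i$, so $x-g_i\in X$ by \eqref{eq:digit}.
Thus $X$ is always out-dominating, and $\E|X|\le(4+48)n/k$.
\end{proof}

Propositions~\ref{prop:sweep}, \ref{prop:triangular}, and~\ref{prop:digits}
together give the following bound, in which the degree does not appear.

\begin{corollary}\label{cor:upper}
If $k$ is a positive integer such that $k^{3k}\le n$ or $k$ is at most the rank of
$G$, then $\cinf(\Gam)\le52n/k$.
\end{corollary}

\section{Isoperimetric bounds}\label{sec:iso}

\subsection{Overview of the method}
In the strategy behind \eqref{eq:mehrabian}, the robber stays in a large component
of the graph obtained by deleting the cops and all their neighbours. This charges
each cop for $d+1$ vertices, although it can move to only one of them. Our robber
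also relies on large components, but only asks to be in one after each actual cop
move. The difficulty is that the cops choose their move after seeing the robber,
so all possible moves have to be handled at once.

We do this on two scales. First, for most vertices $v$, no cop move can separate
$v$ from the bulk of a fixed probability distribution based at $v$. Second, after
smoothing by this distribution, the indicators of all components created by all
cop moves obey one common gradient bound. Their maximum obeys it too, and we apply
the isoperimetric inequality to its level sets.

Until the end of the proof of Proposition~\ref{prop:evasion}, assume that $S=-S$.
A \emph{configuration} of $k$ cops is a function $f:G\to\ZZ_{\ge0}$ with sum $k$. A
\emph{successor} of $f$ is a configuration $f'$ reachable from $f$ in one cop move,
and $\Gam-f'$ is the graph induced on the vertices where $f'$ vanishes.

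\subsection{Smoothing a cop move}
Let $P_t$ be the semigroup associated with
\[
  \nu:=\sum_{g\in S}\sum_{j\ge1}\frac{2^{-j}}{j}\,\one_{\{jg\}}.
\]
The weights are chosen so that the number of steps along each generator is
negative binomial.

\begin{proposition}\label{prop:harnack}
If $f'$ is a successor of $f$ and $0<t\le1$, then $P_tf'\le\frac2tP_tf$ pointwise.
\end{proposition}

\begin{proof}
For $|w|<2$,
\[
  \exp\Bigl(t\sum_{j\ge1}\frac{2^{-j}}j(w^j-1)\Bigr)=(2-w)^{-t}
  =\sum_{a\ge0}p_t(a)w^a,\qquad
  p_t(a):=\frac{t(t+1)\cdots(t+a-1)}{2^{t+a}\,a!}.
\]
Hence $P_t=\prod_{g\in S}\sum_{a\ge0}p_t(a)\tau_g^a$. Since
\[
  \frac{p_t(a+1)}{p_t(a)}=\frac{t+a}{2(a+1)}\ge\frac t2,
\]
comparing coefficients in the factor belonging to $g$ gives
$P_t\tau_g\phi\le\frac2tP_t\phi$ for all $\phi\ge0$ and $g\in S$. The same is
trivially true for $g=0$. A cop moving from $x$ to $x+g$ changes its contribution
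to the configuration from $\one_{\{x\}}$ to $\tau_{-g}\one_{\{x\}}$, and
$-g\in S\cup\{0\}$. Summing over the cops completes the proof.
\end{proof}

\begin{proposition}\label{prop:local}
For every configuration $f$ of $k$ cops there is a set $W\subseteq G$ with
$|W|\ge n-34dk$ and the following property. If $v\in W$ and $f'$ is any successor
of $f$, then $f'(v)=0$, and the component $A$ of $\Gam-f'$ containing $v$ satisfies
$P_1\one_A(v)>\frac34$.
\end{proposition}

\begin{proof}
Define
\[
  J:=\sum_{g\in S}\sum_{j\ge1}\frac{2^{-j}}j\sum_{i=1}^j\tau_{ig}.
\]
This operator preserves pointwise inequalities and commutes with $P_t$, and
$\sum_xJf(x)=dk$. Let $W$ consist of the vertices $v$ that are neither occupied nor
adjacent to a cop in $f$ and that satisfy
\begin{equation}\label{eq:good}
  \int_0^TP_tJf(v)\,dt\le\frac T{32}\qquad\text{for all }T>0.
\end{equation}
By Proposition~\ref{prop:hopf}, $|G\setminus W|\le(d+1)k+32dk\le34dk$.

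Fix $v\in W$ and a successor $f'$. Clearly $f'(v)=0$. Let $A$ be the component of
$v$, and put $\phi:=\one_{G\setminus A}$. For $\xi\in\{-1,0,1\}$, the quantity
$\xi+\xi^2$ is $2$ if $\xi=1$ and $0$ otherwise. Hence
\[
  (L\phi+\En\phi)(x)
  =2\sum_{g\in S}\sum_{j\ge1}\frac{2^{-j}}j\,\one_A(x)\,\one_{G\setminus A}(x+jg)
  \le2Jf'(x).
\]
For the inequality, note that if $x\in A$ and $x+jg\notin A$, then the first of
$x+g,\dots,x+jg$ that lies outside $A$ is occupied in $f'$.

Put $\beta(t):=P_t\phi(v)$, so that $\beta(0)=0$ and $\beta'(t)=P_tL\phi(v)$. Since
$\phi^2=\phi$, Proposition~\ref{prop:poincare} gives
$\beta(t)\le\beta(t)^2+tP_t\En\phi(v)$. For $0<t\le1$ we therefore have
\begin{align*}
  \frac{d}{dt}\bigl(t\beta(t)\bigr)
  &\le\beta(t)^2+tP_t(L\phi+\En\phi)(v)\\
  &\le\beta(t)^2+2tJP_tf'(v)
  \le\beta(t)^2+4P_tJf(v),
\end{align*}
where the last step is Proposition~\ref{prop:harnack}. Suppose that $\beta$ first
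reaches $\frac14$ at a time $T\le1$. Integrating over $[0,T]$ and using
\eqref{eq:good}, we obtain $T/4\le T/16+T/8$, which is false. Thus
$\beta(1)<\frac14$, as required.
\end{proof}

\subsection{The evasion strategy}

\begin{proposition}\label{prop:evasion}
If $S=-S$ and $k\le\frac n{340}\min\{\iota,1/d\}$, then the robber can evade $k$
cops forever.
\end{proposition}

\begin{proof}
Call a vertex \emph{safe} for a configuration $f$ if, for every successor $f'$, it
lies in a component of $\Gam-f'$ with more than $n/2$ vertices. It suffices to
show that every configuration of $k$ cops has at least $n/2$ safe vertices. The
robber can then start at a safe vertex. After each cop move, its component has
more than $n/2$ vertices, so it can run to a vertex that is safe for the new
configuration.

Suppose that $f$ has fewer than $n/2$ safe vertices. The set $W$ of
Proposition~\ref{prop:local} has at least $9n/10$ elements, of which more than
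$2n/5$ are unsafe. Let $\mathcal A$ be the family of sets of size at most $n/2$ that
occur as a component of $\Gam-f'$ for some successor $f'$. Each unsafe vertex of
$W$ lies in a member of $\mathcal A$. Take a minimal subfamily
$\mathcal B\subseteq\mathcal A$ whose union $U$ satisfies $|U\cap W|\ge n/5$.
Minimality gives $|U\cap W|\le n/5+n/2$, so also $|W\setminus U|\ge n/5$. Define
\[
  h:=\max_{A\in\mathcal B}P_1\one_A.
\]

Let $A\in\mathcal B$ be a component of $\Gam-f'$, and let $v\in W$. If $v\in A$, then
$P_1\one_A(v)>\frac34$. If $v\notin A$, then $v$ lies in another component $A'$ of
the same graph, and $P_1\one_A(v)\le1-P_1\one_{A'}(v)<\frac14$. Consequently
\begin{equation}\label{eq:twolevels}
  h>\tfrac34\ \text{ on }U\cap W,\qquad h<\tfrac14\ \text{ on }W\setminus U.
\end{equation}
Since $\partial_vA$ is occupied in $f'$, we also have $\tau_g\one_A-\one_A\le f'$ for
every $g\in S$. Applying $P_1$ and Proposition~\ref{prop:harnack} gives
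$\tau_gP_1\one_A\le P_1\one_A+2P_1f$. The last term does not depend on $f'$, so
\begin{equation}\label{eq:gradient}
  \max_{g\in S}h(y+g)\le h(y)+2P_1f(y)\qquad(y\in G).
\end{equation}

For $\frac14\le\theta\le\frac34$ let $H_\theta:=\{x:h(x)>\theta\}$. By
\eqref{eq:twolevels}, $n/5\le|H_\theta|\le4n/5$. By \eqref{eq:gradient}, a vertex $y$
can belong to $\partial_vH_\theta$ only if $h(y)\le\theta<h(y)+2P_1f(y)$. Hence
\eqref{eq:balanced} yields
\[
  \frac{\iota n}{30}\le\int_{1/4}^{3/4}|\partial_vH_\theta|\,d\theta
  \le2\sum_yP_1f(y)=2k.
\]
This contradicts $k\le\iota n/340$.
\end{proof}

From now on $S$ need not be symmetric. For digraphs we adapt Mehrabian's
large-component strategy, at the cost of a worse dependence on $d$.

\begin{proposition}\label{prop:directed}
If $k<\iota n/(60d^2)$, then the robber can evade $k$ cops on $\Gam$ forever.
\end{proposition}

\begin{proof}
Given the cop positions, let $R$ consist of the occupied vertices and their
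out-neighbours. Then $|R|\le2dk<n/15$. We claim that $\Gam-R$ has a strong
component with more than $n/2$ vertices.

If not, list its strong components so that no arc leads from an earlier one to a
later one. Some initial segment has a union $A$ with $n/5\le|A|\le7n/10$, and every
arc of $\Gam$ leaving $A$ ends in $R$. For $g\in S$,
\[
  |(A-g)\setminus A|=|A\setminus(A+g)|=|(A+g)\setminus A|\le|R|.
\]
Thus $|\partial_vA|\le4d^2k<\iota n/15$, contrary to \eqref{eq:balanced}.

The robber starts in this large strong component. The component is still cop-free
after the cops move, and it meets the large component defined by their new
positions. The robber runs to a common vertex and repeats.
\end{proof}

\subsection{Separators from translates}\label{sec:separators}
A \emph{balanced separation of order $a$} of a graph with vertex set $Y$ is a
partition $Y=Y_1\sqcup Z\sqcup Y_2$ with $|Z|=a$, with $|Y_1|,|Y_2|\le2|Y|/3$, and with
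no edge between $Y_1$ and $Y_2$; empty parts are allowed. Dvo\v r\'ak and Norin
\cite[Theorem 1]{DN} proved that if every subgraph of a graph has a balanced
separation of order at most $a$, then the graph has treewidth at most $15a$. We
construct such separations from translates of the optimal set $A_0$.

\begin{proposition}\label{prop:treewidth}
The underlying undirected graph of $\Gam$ has treewidth at most $540\,\iota n$.
\end{proposition}

\begin{proof}
Let $\ell$ be as in \eqref{eq:ell}. We first show that
\begin{equation}\label{eq:ball}
  |B_\delta|\le6\delta n\quad\text{for }\delta\ge\iota,
  \qquad\text{where }B_\delta:=\{x:\ell(x)\le\delta\}.
\end{equation}
Along a path from $0$ to $x_*$, the function $\ell$ changes by at most $\iota$ per
step. For each integer $0\le i\le1/(6\delta)$ there is therefore a vertex $x_i$ with
$3i\delta\le\ell(x_i)<(3i+1)\delta$. Then $\ell(x_i-x_j)>2\delta$ for $i\ne j$, so the
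sets $x_i+B_\delta$ are disjoint. There are more than $1/(6\delta)$ of them, which
proves \eqref{eq:ball}.

Next let $R\subseteq G$ with $|R|\ge12\iota n$, and put $\delta:=|R|/(12n)$, so that
$|B_\delta|\le|R|/2$. For $z\in G$ define
\[
  R_z:=R\cap(A_0+z),\qquad Z_z:=R\cap(\partial_vA_0+z),\qquad
  m_z:=\min\{|R_z|,|R\setminus R_z|\}.
\]
Double counting gives $\sum_z|Z_z|=\iota|A_0||R|$ and
\[
  |R|\sum_zm_z\ge\sum_z|R_z|\,|R\setminus R_z|
  =|A_0|\sum_{x,y\in R}\ell(y-x)\ge\frac{\delta|A_0||R|^2}2.
\]
Hence some $z$ satisfies
\begin{equation}\label{eq:cut}
  m_z>0,\qquad|Z_z|\le\frac{24\,\iota n}{|R|}\,m_z.
\end{equation}
No edge joins $R_z$ to $R_z':=R\setminus(R_z\cup Z_z)$.

We now show that the subgraph induced on any $Y\subseteq G$ has a balanced
separation of order at most $36\iota n$. If $|Y|\le18\iota n$, take $Z=Y$. Otherwise
start with $R=Y$ and $Z=\varnothing$, and repeat the following while $|R|>2|Y|/3$.
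Choose $z$ as in \eqref{eq:cut} and add $Z_z$ to $Z$. If $|R_z|\le|R|/2$, set $R_z$
aside and replace $R$ by $R_z'$; otherwise set $R_z'$ aside and replace $R$ by
$R_z$. Each step decreases $|R|$ by at least $m_z$ and increases $|Z|$ by at most
$36\iota n\,m_z/|Y|$. Thus $|Z|\le36\iota n$ at the end.

The pieces set aside and the final $R$ partition $Y\setminus Z$. No edge joins two
of them, and each has size at most $2|Y|/3$. If one has size at least $|Y|/3$, take
it as $Y_1$. Otherwise add pieces to $Y_1$ until its size reaches $|Y|/3$ or none
remain. In both cases the remaining pieces form a suitable $Y_2$. The same
separation serves for every subgraph with vertex set $Y$, so the theorem of
Dvo\v r\'ak and Norin applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The lower bounds are Propositions~\ref{prop:evasion} and~\ref{prop:directed}. For
the upper bound we use the standard search of a tree decomposition \cite{ST,AM},
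which also works on strongly connected digraphs.

Take a tree decomposition $(X_u)$ of the underlying graph, of width
$w\le540\iota n$, and let $w+1$ cops occupy a bag $X_u$. All bags containing the
robber's vertex lie in one branch of the tree at $u$. Let $u'$ be the neighbour of
$u$ in that branch. One cop stays on each vertex of $X_u\cap X_{u'}$, which confines
the robber to vertices appearing only in this branch. By strong connectivity, the
other cops can meanwhile walk to the vertices of $X_{u'}\setminus X_u$. The robber
is then caught or confined to a strictly smaller branch, so it is eventually
caught. Finally, $w+1\le541\iota n$ because $\iota n\ge2$.
\end{proof}

\section{Consequences and concluding remarks}\label{sec:consequences}

\subsection{Expanding generating sets}
Theorem~\ref{thm:iso} gives $\cinf=\Omega(n/d)$ as soon as $\iota=\Omega(1/d)$. This
is much weaker than constant expansion, and it can be achieved with fewer
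generators. We need a vertex form of the Buser inequality of
Klartag--Kozma--Ralli--Tetali \cite{KKRT}. Like theirs, the proof follows the
semigroup argument of Ledoux \cite{Ledoux}.

\begin{proposition}\label{prop:buser}
Let $S=-S$, and let $\nu$ be a symmetric probability measure on $S\cup\{0\}$.
Suppose that $8\sum_z\nu(z)\norm{\chi(z)}^2\ge\lambda>0$ for every nonzero character
$\chi$. Then $\iota\ge\frac14\sqrt\lambda$.
\end{proposition}

\begin{proof}
Let $L$, $\En$, and $P_t$ now be associated with this $\nu$. Since
$1-\cos2\pi x\ge8\norm x^2$, the symmetric operator $-L$ has all its eigenvalues at
least $\lambda$ on functions of mean zero. Let $0<|A|\le n/2$, and put
$u_t:=P_t\one_A$ and $\sigma(t):=\sum_{y\notin A}u_t(y)$. Then $\sigma(0)=0$ and
\[
  \sigma(1/\lambda)=|A|-\sum_{y\in A}P_{1/\lambda}\one_A(y)
  \ge(1-e^{-1})|A|\left(1-\frac{|A|}n\right)\ge\frac{|A|}4.
\]
In the sum $\sigma'(t)=\sum_{y\notin A}\sum_z\nu(z)\bigl(u_t(y+z)-u_t(y)\bigr)$, the
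terms with $y+z\notin A$ cancel by symmetry. The other nonzero terms have
$y\in\partial_vA$. Proposition~\ref{prop:poincare} gives
$t\,\En u_t\le u_t-u_t^2\le\frac14$, so $\sigma'(t)\le|\partial_vA|/(2\sqrt t)$ by
Cauchy--Schwarz. Integrating, $|A|/4\le|\partial_vA|/\sqrt\lambda$.
\end{proof}

Hermon and Olesker-Taylor \cite{HOT} showed that $k$ random generators typically
give a spectral gap of order $n^{-2/k}$ when $k$ is large enough compared with the
rank. We include a short proof of the existence statement that we need.

\begin{proposition}\label{prop:random}
Let $G$ have rank $r$, and let $k\ge2r+4$ be an integer. There is a connected
undirected Cayley graph $\Gam$ on $G$ of degree at most $2k$ with
$\iota_v(\Gam)\ge n^{-1/k}/128$. It satisfies
\[
  \cinf(\Gam)=\Omega\!\left(\frac n{k+n^{1/k}}\right).
\]
\end{proposition}

\begin{proof}
Put $\delta:=n^{-1/k}/28$, and choose $g_1,\dots,g_k\in G$ independently and
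uniformly. If $\chi$ has order $q\ge2$, then $\chi(g_i)$ is uniform on
$\frac1q\ZZ/\ZZ$, so
\[
  \E\exp\bigl(-\norm{\chi(g_i)}^2/\delta^2\bigr)
  \le\frac1q\sum_{j\in\ZZ}e^{-j^2/(q\delta)^2}\le\frac1q+2\delta.
\]
By Markov's inequality,
\[
  \Pr\Bigl(\sum_{i=1}^k\norm{\chi(g_i)}^2\le\frac{k\delta^2}{10}\Bigr)
  \le\Bigl(e^{1/10}\Bigl(\frac1q+2\delta\Bigr)\Bigr)^k.
\]
The right side is at most $q^{-k/2}$ if $q\delta\le\frac1{10}$, and at most
$(14\delta)^k$ otherwise. At most $q^r$ characters have order $q$. Hence the
probability that the event occurs for some nonzero $\chi$ is at most
\[
  \sum_{q\ge2}q^{r-k/2}+n(14\delta)^k\le\sum_{q\ge2}q^{-2}+2^{-k}<1.
\]
Fix a choice for which it never occurs, and let
$S:=\{\pm g_1,\dots,\pm g_k\}\setminus\{0\}$. No nonzero character vanishes on $S$, so
$S$ generates $G$. Proposition~\ref{prop:buser} applies with
$\nu:=\frac1{2k}\sum_i(\one_{\{g_i\}}+\one_{\{-g_i\}})$ and
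$\lambda:=\frac45\delta^2\ge n^{-2/k}/32^2$. This gives the bound on $\iota_v$, and
Proposition~\ref{prop:evasion} gives the bound on $\cinf$.
\end{proof}

\subsection{The extremal orders}
For $n\ge3$ we have $\Lambda\ge e$ and $\Lambda\ge\sqrt{\log n}$. In particular,
\begin{equation}\label{eq:Lambda}
  \ceil{2\Lambda}\ge6,\qquad\text{and}\qquad
  n^{1/k}\le\sqrt{\log n}\le\Lambda\quad\text{for }k\ge2\Lambda.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound we may assume that $n$ is large. Then $k:=\floor{\Lambda/3}$
satisfies $1\le k\le\log n$ and $k^{3k}\le(\log n)^\Lambda=n$.
Corollary~\ref{cor:upper} gives
\[
  \cinf(\Gam)\le\frac{52n}{\max\{r,\floor{\Lambda/3}\}}
  =O\!\left(\frac n{r+\Lambda}\right).
\]
For the lower bound, apply Proposition~\ref{prop:random} with
$k:=2r+\ceil{2\Lambda}$. By \eqref{eq:Lambda}, $k+n^{1/k}=O(r+\Lambda)$. Taking
$G=\ZZ_n$ gives the last assertion.
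\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $q:=\floor{D/2}$ in the undirected case and $q:=D$ in the directed case.

The upper bound $O(n/\Lambda)$ is part of Theorem~\ref{thm:main}. To obtain
$O(n^{1-1/q})$ with an absolute constant, we repeat the pigeonhole argument of
\cite{Biswas}. Let $N:=\floor{n^{1/q}/3}$. We may assume that $N\ge4$, since $n$ cops
always suffice. Cut $\RR/\ZZ$ into $N$ equal arcs. In the directed case, classify
characters by the arcs containing their values on $S$; this gives at most $N^q<n$
classes. In the undirected case, $S$ consists of $t$ involutions and $p$ inverse
pairs, where $t+2p\le2q+1$. Record the value at each involution and the arc for one
element of each pair. The number of classes is at most
\[
  2^tN^p\le2\cdot4^{q-p}N^p\le2N^q<n.
\]
In both cases, the difference $\chi$ of two distinct characters in one class has
$\norm{\chi(g)}\le1/N$ for all $g\in S$. Proposition~\ref{prop:sweep} gives
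$\cinf(\Gam)\le2n/N$.

For the lower bounds take $G=\ZZ_n$. In the undirected case with $q\ge6$, apply
Proposition~\ref{prop:random} with $k:=\min\{q,\ceil{2\Lambda}\}\ge6$. By
\eqref{eq:Lambda}, $k+n^{1/k}=O(\Lambda+n^{1/q})$, as required.

In the remaining cases let $m:=\ceil{n^{1/q}}$, and let $S_0$ consist of the nonzero
residues among $1,m,\dots,m^{q-1}$. Expansion in base $m$ shows that
$\Cay(\ZZ_n,S_0)$ has diameter at most $q(m-1)\le qn^{1/q}$. By \eqref{eq:diam},
$\iota\ge n^{-1/q}/(2q)$. The directed bound now follows from
Proposition~\ref{prop:directed}. The undirected bound for $q\le5$ follows from
Proposition~\ref{prop:evasion} with $S=S_0\cup(-S_0)$.
\end{proof}

\subsection{Examples and questions}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Here $G=\ZZ_m^k$, $S=\{\pm e_1,\dots,\pm e_k\}$, and $n=m^k$. We first verify the
standard estimate $\iota=\Theta\bigl(1/(m\sqrt k)\bigr)$. Its lower half is
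Proposition~\ref{prop:buser}, with $\nu$ uniform on $S$ and $\lambda=8/(km^2)$.

For the upper half, let $\rho(x)$ be the distance from $0$ to $x$. For uniform $x$,
it is a sum of $k$ independent variables, each of variance $\Omega(m^2)$. Let $M$ be
an integer median of $\rho$. For $j\ge1$, the set $A_j:=\{\rho\ge M+j\}$ has size at
most $n/2$ and contains $A_{j+1}\cup\partial_vA_{j+1}$. Hence
$|A_j|\ge(1+\iota)|A_{j+1}|$. The same holds for the sets $\{\rho\le M-j\}$, and so
$\Pr(|\rho-M|\ge j)\le(1+\iota)^{1-j}$. It follows that
\[
  \operatorname{Var}\rho\le\sum_{j\ge1}2j(1+\iota)^{1-j}
  =2\left(1+\frac1\iota\right)^2\le\frac{18}{\iota^2}.
\]
Since $\operatorname{Var}\rho=\Omega(km^2)$, this proves the estimate.

As $d\le2k$, Theorem~\ref{thm:iso} now gives the required lower bound and the upper
bound $O\bigl(n/(m\sqrt k)\bigr)$. Since $G$ has rank $k$, Corollary~\ref{cor:upper}
gives the other upper bound $O(n/k)$.
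\end{proof}

For undirected graphs, Theorem~\ref{thm:iso} determines $\cinf$ up to an absolute
constant whenever $\iota\le1/d$. When $\iota>1/d$, it places $\cinf$ between
$n/(340d)$ and the domination number $\gamma(\Gam)$, which is at most
$n(1+\log(d+1))/(d+1)$ by the Arnautov--Payan bound (see
\cite[Proposition 3.2]{Biswas}). Thus a factor of order $\log d$ remains undecided
for individual graphs in this range.

\begin{question}
Is $\cinf(\Gam)=\Theta\bigl(\min\{\gamma(\Gam),n\iota_v(\Gam)\}\bigr)$, with absolute
constants, for all connected undirected abelian Cayley graphs?
\end{question}

The proof of Proposition~\ref{prop:harnack} uses the symmetry of $S$, and our
lower bound for digraphs is accordingly weaker when the degree grows.

\begin{question}
Is the maximum of $\cinf$ over strongly connected abelian Cayley digraphs of order
$n$ and out-degree at most $D$ of order $\min\{n^{1-1/D},n/\Lambda\}$, uniformly
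in $D$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} M. Aigner and M. Fromme, \emph{A game of cops and robbers}, Discrete
Appl. Math. \textbf{8} (1984), 1--11.

\bibitem{AM} N. Alon and A. Mehrabian, \emph{Chasing a fast robber on planar graphs
and random graphs}, J. Graph Theory \textbf{78} (2015), 81--96.

\bibitem{BS} L. Babai and M. Szegedy, \emph{Local expansion of symmetrical graphs},
Combin. Probab. Comput. \textbf{1} (1992), 1--11.

\bibitem{Biswas} A. Biswas, \emph{Fast robbers on abelian Cayley graphs and
digraphs}, arXiv preprint, August 2026.

\bibitem{Bradshaw} P. Bradshaw, \emph{A proof of the Meyniel conjecture for abelian
Cayley graphs}, Discrete Math. \textbf{343} (2020), 111546.

\bibitem{BHT} P. Bradshaw, S. A. Hosseini, and J. Turcotte, \emph{Cops and robbers on
directed and undirected abelian Cayley graphs}, European J. Combin. \textbf{97}
(2021), 103383.

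\bibitem{CEK} J. N. Cooper, R. B. Ellis, and A. B. Kahng, \emph{Asymmetric binary
covering codes}, J. Combin. Theory Ser. A \textbf{100} (2002), 232--249.

\bibitem{DN} Z. Dvo\v r\'ak and S. Norin, \emph{Treewidth of graphs with balanced
separations}, J. Combin. Theory Ser. B \textbf{137} (2019), 137--144.

\bibitem{Erde} J. Erde, \emph{A proof of the weak Meyniel conjecture},
arXiv:2611.36721, 2026.

\bibitem{FGKNS} F. V. Fomin, P. A. Golovach, J. Kratochv\'il, N. Nisse, and K. Suchan,
\emph{Pursuing a fast robber on a graph}, Theoret. Comput. Sci. \textbf{411} (2010),
1167--1181.

\bibitem{FMT} J. Friedman, R. Murty, and J.-P. Tillich, \emph{Spectral estimates for
abelian Cayley graphs}, J. Combin. Theory Ser. B \textbf{96} (2006), 111--121.

\bibitem{FKL} A. Frieze, M. Krivelevich, and P.-S. Loh, \emph{Variations on cops and
robbers}, J. Graph Theory \textbf{69} (2012), 383--402.

\bibitem{Garsia} A. M. Garsia, \emph{A simple proof of E. Hopf's maximal ergodic
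theorem}, J. Math. Mech. \textbf{14} (1965), 381--382.

\bibitem{HOT} J. Hermon and S. Olesker-Taylor, \emph{Geometry of random Cayley graphs
of abelian groups}, arXiv:2102.02801.

\bibitem{KT} W. B. Kinnersley and N. Townsend, \emph{Catching an infinitely fast robber
on a grid}, Discrete Appl. Math. \textbf{320} (2022), 446--461.

\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli, and P. Tetali, \emph{Discrete curvature
and abelian groups}, Canad. J. Math. \textbf{68} (2016), 655--674.

\bibitem{Ledoux} M. Ledoux, \emph{A simple analytic proof of an inequality by P. Buser},
Proc. Amer. Math. Soc. \textbf{121} (1994), 951--959.

\bibitem{Mehrabian} A. Mehrabian, \emph{Cops and robber game with a fast robber on
expander graphs and random graphs}, Ann. Comb. \textbf{16} (2012), 829--846.

\bibitem{NW} R. Nowakowski and P. Winkler, \emph{Vertex-to-vertex pursuit in a graph},
Discrete Math. \textbf{43} (1983), 235--239.

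\bibitem{Quilliot} A. Quilliot, \emph{Jeux et pointes fixes sur les graphes}, Th\`ese de
3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{ST} P. D. Seymour and R. Thomas, \emph{Graph searching and a min-max theorem
for tree-width}, J. Combin. Theory Ser. B \textbf{58} (1993), 22--33.

\end{thebibliography}

\end{document}
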